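\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sym}{\operatorname{Sym}}
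\newcommand{\End}{\operatorname{End}}

\begin{document}
\title[Orthogonal and symplectic quantum immanants]
{Orthogonal and symplectic quantum immanants and their
Capelli identities on the tensor algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express every element of the Okounkov--Olshanski basis of invariants in
$U(\mathfrak{o}_N)$ and $U(\mathfrak{sp}_N)$ as a quantum immanant,
that is, as a weighted trace of a product of generator matrices shifted by the contents
of a Young diagram.
Two weights are given:
(i) a primitive idempotent of the Brauer algebra, obtained by doubling the Frobenius
coordinates of the diagram, and
(ii) a combination of Brauer diagrams which is independent of $N$ and works for every $N$.
We also prove higher Capelli identities on the tensor algebra for all these elements.
This carries Itoh's identities for $\mathfrak{gl}_N$ over to the other classical
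Lie algebras, and extends the results of Molev and Nazarov from rows and columns
to arbitrary diagrams.
\end{abstract}
\maketitle

\section*{Introduction}

The subject of this article is the orthogonal and symplectic counterpart
of the quantum immanant
\begin{equation}\label{eq:Okounkov}
   \tr\, Y (E_1 - c_1) \cdots (E_m - c_m) \in U(\gl_N)
\end{equation}
of Okounkov \cite{O}.
Here $Y \in \C S_m$ is the primitive idempotent of a standard tableau,
and $c_1,\ldots,c_m$ are the contents of its cells.
Itoh introduced multiplications and derivations on an extension of the tensor algebra,
and used them to write the action of (\ref{eq:Okounkov}) on tensors.
These are the higher Capelli identities on the tensor algebra
(Theorems~9.3 and 9.4 of \cite{I1}).
In Section~8.6 of \cite{I1} he asked for analogous bases for $\oo_N$ and $\spp_N$,
containing the determinants of \cite{Wa}, \cite{I2} and the permanents of \cite{I3}.

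The natural candidate is the basis $\T_{\mu}$ of Okounkov and Olshanski \cite{OO},
whose eigenvalues are factorial Schur polynomials.
It can be written in the generators through the special symmetrization
(\cite{OO}, \cite{Ol}), but that expression is not a product of the type (\ref{eq:Okounkov}).
Molev and Nazarov \cite{MN} found product formulas when $\mu$ is a row or a column,
and Capelli identities for the columns in $\oo_N$ and the rows in $\spp_N$.
The extension to arbitrary $\mu$ is posed as an open problem in \cite{OO}.
Nazarov \cite{N} generalized the construction of \cite{MN} to all diagrams,
but his elements differ from $\T_{\mu}$ in general.
Iorgov, Molev, and Ragoucy \cite{IMR} treated rows and columns again by means of the
symmetrizer and the antisymmetrizer of the Brauer algebra,
and restated the general problem.
For the other idempotents of the Brauer algebra, the leading terms of the traces
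were studied in \cite{MR}.
Recent work has produced quantum immanants for quantum groups and supergroups of type $A$
(\cite{JLM}, \cite{LLZ}) and for the queer Lie superalgebra \cite{KM},
and an orthosymplectic version of the one-row elements \cite{MNR}.
As far as we know, the problem for $\oo_N$ and $\spp_N$ has remained open.

Our answer has the form
$$
   \T_{\mu} = \tr\, B\, (F_1 + u_1) \cdots (F_{2m} + u_{2m}), \qquad m = |\mu|,
$$
where $u_1,\ldots,u_{2m}$ are the contents of $\mu$ and their negatives.
For $\mu = (a_1,\ldots,a_d \,|\, b_1,\ldots,b_d)$ in the Frobenius notation,
we can take $B$ to be a multiple of a primitive idempotent of the Brauer algebra of type
$$
   (2a_1+1,\ldots,2a_d+1 \,|\, 2b_1,\ldots,2b_d) \quad\text{or}\quad
   (2a_1,\ldots,2a_d \,|\, 2b_1+1,\ldots,2b_d+1),
$$
whenever this idempotent acts nontrivially (Theorem~\ref{thm:idempotent}).
No other diagram with $2m$ cells works (Proposition~\ref{prop:only}).
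Since both idempotents can vanish for small $N$,
we also construct a weight $B$ which is independent of $N$
and gives the whole basis for every $N$ (Theorem~\ref{thm:allN}).

We then prove higher Capelli identities on the tensor algebra for all $\mu$ and $N$.
For $\spp_N$, the action of $\T_{\mu}$ is a sum of products of two normally ordered operators
of order $m$, as in the hafnian identity of \cite{MN} (Theorem~\ref{thm:bilinear}).
For $\oo_N$, the underlying expression of $\T_{\mu}$ exists if and only if $2m \leq N$,
and an identity in determinant form covers every case (Theorem~\ref{thm:Capelli_o}).

The plan is the following.
Section~\ref{sec:basis} collects known facts on $\T_{\mu}$,
and Section~\ref{sec:statements} states the two trace formulas.
The first one is proved in Sections~\ref{sec:gl} and \ref{sec:traceless},
and the second one in Section~\ref{sec:hooks}.
The Capelli identities occupy Section~\ref{sec:Capelli}.

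\section{The Okounkov--Olshanski basis}\label{sec:basis}

\subsection{}
Let $V = \C^N$ carry a nondegenerate bilinear form $(\cdot,\cdot)$,
symmetric ($\varepsilon = 1$) or alternating ($\varepsilon = -1$).
Let $G = O_N$ or $Sp_N$ be its isometry group, and $\g$ the Lie algebra of $G$.
We put $n = \lfloor N/2 \rfloor$ and $Z(\g) = U(\g)^G$.
This is the center of $U(\g)$, except that it is a proper subalgebra of the center for $\oo_{2n}$.
We write $X^{\dagger}$ for the adjoint of $X \in \End V$, and put
$$
   F_{ij} = E_{ij} - E_{ij}^{\dagger} \in \g, \qquad
   F = \sum_{i,j} E_{ji} \otimes F_{ij} \in \End V \otimes U(\g).
$$
For a sequence $u = (u_1,\ldots,u_p)$ of complex numbers, we put
$$
   F(u) = (F_1 + u_1) \cdots (F_p + u_p) \in \End V^{\otimes p} \otimes U(\g),
$$
where $F_a$ is $F$ placed in the $a$th tensor factor.
In the same way, $E = \sum E_{ji} \otimes E_{ij}$ defines
$E(u) \in \End (\C^r)^{\otimes p} \otimes U(\gl_r)$.
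Traces are taken over all $p$ factors.

Let $P$ be the $G$-equivariant projection of $V^{\otimes p}$ onto the traceless tensors.
As a $G \times S_p$-module, its image is $\bigoplus_{\lambda \vdash p} V_{\lambda} \otimes S^{\lambda}$,
where $S^{\lambda}$ is the irreducible $S_p$-module with character $\chi_{\lambda}$.
The module $V_{\lambda}$ is nonzero exactly when $\lambda'_1 + \lambda'_2 \leq N$ (for $O_N$)
or $\lambda'_1 \leq n$ (for $Sp_N$),
and the nonzero ones are irreducible, self-dual, and pairwise inequivalent \cite{We}.
We write $\ell(\lambda)$ for the length of $\lambda$,
and $H_{\lambda}$ for the product of its hook lengths.

\subsection{}
Let $\Sym$ be the algebra of symmetric functions,
with the usual elements $\pp_k$, $\hh_k$, $\ee_k$, $s_{\lambda}$.
Let $(\cdot \,|\, \cdot)$ be the bilinear form for which the $s_{\lambda}$ are orthonormal,
and let $\iota$ be the involution $\pp_k \mapsto -\pp_k$.
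An element $f \in \Sym$ defines a class function $f^{GL}$ on $GL_r$
and a class function $f^G$ on $G$, through the algebra homomorphisms
$$
   \pp_k^{GL}(g) = \tr (g-1)^k, \qquad
   \pp_k^G(g) = \tfrac{1}{2} \tr (g + g^{-1} - 2)^k.
$$
We pair an enveloping algebra with functions on the group as usual:
$\langle X_1 \cdots X_p, f \rangle$ is the coefficient of $\alpha_1 \cdots \alpha_p$ in
$f(e^{\alpha_1 X_1} \cdots e^{\alpha_p X_p})$.

For $\ell(\mu) \leq n$, let $\T_{\mu} \in Z(\g)$ be the element whose eigenvalue on $V_{\lambda}$,
$\ell(\lambda) \leq n$, is the factorial Schur polynomial
$$
   \det\Bigl( \prod_{k=0}^{\mu_j + n - j - 1} \bigl(l_i^2 - (k+\delta)^2\bigr) \Bigr)_{1 \leq i,j \leq n}
   \Big/ \prod_{i<j} (l_i^2 - l_j^2).
$$
Here $l_i = \lambda_i + n - i + \delta$,
and $\delta = 0, \frac12, 1$ for $\oo_{2n}$, $\oo_{2n+1}$, $\spp_{2n}$.
These elements form a basis of $Z(\g)$.
The element $\T_{\mu}$ has degree $2|\mu|$.
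Its symbol, as a function of a matrix $F \in \g$ with eigenvalues $\pm x_1,\ldots,\pm x_n$
(and $0$ for odd $N$), is $s_{\mu}(x_1^2,\ldots,x_n^2)$.
We put
$$
   c_{\mu} = \prod_{(i,j) \in \mu} (N + 2j - 2i)(N - \varepsilon + 2j - 2i) \ne 0.
$$
The following facts are known.

\begin{proposition}\label{prop:known}\sl
   Assume that $\ell(\mu) \leq n$.
   \begin{enumerate}
   \item[(i)]
   We have $\langle \T_{\mu}, f^G \rangle = c_{\mu} (f \,|\, s_{\mu})$ for $f \in \Sym$.
   Thus an element of $Z(\g)$ is determined by its pairings with the functions $f^G$.
   \item[(ii)]
   Let $D \in Z(\g)$ have degree $2|\mu|$ and the same symbol as $\T_{\mu}$.
   If $D$ annihilates $V_{\lambda}$ whenever $|\lambda| < |\mu|$ and $\ell(\lambda) \leq n$,
   then $D = \T_{\mu}$.
   Conversely, $\T_{\mu}$ annihilates these modules.
   \item[(iii)]
   For $\mu = (a_1,\ldots,a_d \,|\, b_1,\ldots,b_d)$, we have
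   $\T_{\mu} = \det (\T_{(a_i | b_j)})_{1 \leq i,j \leq d}$.
   \end{enumerate}
\end{proposition}

Here (i) is the binomial formula (Lemma-Definitions~2.1 and 2.4 of \cite{OO}),
(ii) is contained in Theorem~2.1 of \cite{MN},
and (iii) is the Giambelli formula for factorial Schur polynomials
(the 6th variation in \cite{M2}).

\section{Quantum immanants for $\oo_N$ and $\spp_N$}\label{sec:statements}

\subsection{}
Fix a partition $\mu = (a_1,\ldots,a_d \,|\, b_1,\ldots,b_d)$ of $m$.
We call the sequence
$$
   [k] = (0,1,-1,2,-2,\ldots,k,-k)
$$
a block, and define $u_{\mu}$ by concatenation:
$$
   u_{\mu} =
   \begin{cases}
   [a_1] \cdots [a_d]\,[b_1] \cdots [b_d], & \g = \oo_N, \\
   [b_1] \cdots [b_d]\,[a_1] \cdots [a_d], & \g = \spp_N.
   \end{cases}
$$
The $2m$ entries of $u_{\mu}$ are the contents of $\mu$ and their negatives.
Let $\Sigma_{\mu} \in \C S_{2m}$ be the idempotent which symmetrizes the positions of
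each block $[a_i]$ and antisymmetrizes those of each block $[b_i]$.
We define two partitions of $2m$ by
\begin{align*}
   \nu^+ &= (2a_1+1,\ldots,2a_d+1 \,|\, 2b_1,\ldots,2b_d), \\
   \nu^- &= (2a_1,\ldots,2a_d \,|\, 2b_1+1,\ldots,2b_d+1),
\end{align*}
and put $Y^{\pm} = \zeta_{\nu^{\pm}} \Sigma_{\mu}$.
Here $\zeta_{\nu}$ is the central idempotent of type $\nu$ in the group algebra.

\begin{theorem}\label{thm:idempotent}\sl
   The elements $Y^{\pm}$ are primitive idempotents of $\C S_{2m}$.
   For $\ell(\mu) \leq n$, we have
   $$
      \tr\, P\, Y^{\pm} F(u_{\mu})
      = (\pm 1)^d (-1)^{b_1 + \cdots + b_d}\,
      \frac{H_{\nu^{\pm}} \dim V_{\nu^{\pm}}}{c_{\mu}}\, \T_{\mu}.
   $$
   The same holds if the blocks, or the entries within a block, are arranged in any other order.
\end{theorem}

The operator $PY^{\pm}$ projects onto one copy of $V_{\nu^{\pm}}$.
Hence the theorem expresses $\T_{\mu}$ whenever one of these two modules is nonzero,
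for example when $n \geq 2\ell(\mu) - 1$.
The proof is completed in Section~\ref{sec:traceless}.

\begin{remarks}
(1)
For $\g = \oo_N$ and $\mu = (1^m)$, the operator $PY^-$ is the antisymmetrizer of $S_{2m}$.
The trace is then the sum of symmetrized minors with the shifts $0,0,\pm1,\ldots,\pm(m-1)$,
and it equals $(-1)^m \T_{\mu}$.
For $\g = \spp_N$ and $\mu = (m)$, the operator $PY^+$ is the symmetrizer,
and we get the corresponding sum of permanents.
These are the elements in Itoh's question.

(2)
The first new case is $\mu = (2,1)$, where $\nu^+ = (4,1,1)$:
$$
   \tr\, P Y^+ F_1 (F_2+1)(F_3-1) F_4 (F_5+1)(F_6-1)
   = -\frac{72 \dim V_{(4,1,1)}}{c_{(2,1)}}\, \T_{(2,1)}.
$$
\end{remarks}

\subsection{}\label{subsec:Brauer}
The Brauer algebra with loop parameter $\omega = \varepsilon N$ acts on $V^{\otimes p}$.
The transposition $s_{ab}$ acts as $\varepsilon \sum E_{ji} \otimes E_{ij}$
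in the factors $a$ and $b$,
and the contraction diagram $\bar{s}_{ab}$ acts as
$\varepsilon \sum E_{ji} \otimes E_{ij}^{\dagger}$.
In the symplectic case, this amounts to regarding $V$ as a purely odd superspace
with a supersymmetric form.
Closing a strand corresponds to the supertrace, which is $\varepsilon$ times the trace.

\begin{theorem}\label{thm:allN}\sl
   Let $B_{\mu}$ be the rational linear combination of Brauer diagrams on $2m$ strands
   defined in Section~{\sl\ref{subsec:B}}, which does not depend on $N$.
   For every $N$ with $n \geq \ell(\mu)$, we have
   $$
      \T_{\mu} =
      \begin{cases}
      \tr B_{\mu} F(u_{\mu}), & \g = \oo_N, \\
      (-1)^m \tr B_{\mu'} F(u_{\mu}), & \g = \spp_N.
      \end{cases}
   $$
\end{theorem}

\section{A calculation in $U(\gl_r)$}\label{sec:gl}

The proof of Theorem~\ref{thm:idempotent} rests on a property of the elements
$\tr Y^{\pm} E(u_{\mu})$ of $U(\gl_r)$.
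We encode these elements first by symmetric functions, and then by spaces of Laurent series.

\subsection{}\label{subsec:beta}
Let $u = (u_1,\ldots,u_p)$ and $f = \pp_{\rho_1} \cdots \pp_{\rho_k}$.
For $X_1,\ldots,X_p \in \gl_r$, the trace of $X_1 \otimes \cdots \otimes X_p$ against
the operator $\langle E(u), f^{GL} \rangle$ is
$$
   \langle (X_1 + u_1 \tr X_1) \cdots (X_p + u_p \tr X_p), f^{GL} \rangle.
$$
Expanding, we get a sum over $I \subset \{1,\ldots,p\}$ of the factor $\prod_{a \in I} u_a \tr X_a$
times products of exactly $k$ traces of nonempty words in the remaining letters.
The coefficients do not depend on $r$.
Each term corresponds to a permutation with $k + |I|$ cycles.
Thus $\langle E(u), f^{GL} \rangle$ is the image of an element
$\beta(u,f) \in \C S_p$ which is independent of $r$.
We extend $\beta$ linearly in $f$.
The expansion also shows the following:
\begin{itemize}
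\item
$\beta(u,\pp_{\rho}) = 0$ for $|\rho| > p$;
\item
for $|\rho| = p$, the element $\beta(u,\pp_{\rho})$ is $p!$ times the average of
the permutations of cycle type $\rho$;
\item
$\beta(-u, \iota f) = (-1)^p \beta(u,f)^{\vee}$,
where $\vee$ is the automorphism $\sigma \mapsto \sgn(\sigma)\sigma$.
\end{itemize}

For a primitive idempotent $Y \in \C S_p$ of type $\nu$, we define $\varphi(Y,u) \in \Sym$ by
$$
   (\varphi(Y,u) \,|\, f) = \chi_{\nu}(Y \beta(u,f)) / H_{\nu}.
$$
The three properties above give
\begin{gather}
   \varphi(Y,u) = s_{\nu} + \text{terms of lower degree}, \label{eq:top} \\
   \varphi(Y^{\vee},-u) = (-1)^p\, \iota \varphi(Y,u). \label{eq:dual}
\end{gather}
By the Schur--Weyl duality and the hook-content formula, we have
\begin{equation}\label{eq:gl_pairing}
   \langle \tr Y E(u), f^{GL} \rangle = (\varphi(Y,u) \,|\, f) \prod_{(i,j) \in \nu} (r + j - i).
\end{equation}
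The last product is nonzero for $r \geq \ell(\nu)$.

\subsection{}
We use tau functions on the Sato Grassmannian (see \cite{SW}).
Only a finite-dimensional version is needed, and we include the proofs.
Put $K = \C((\theta))$ and $\cO = \C[[\theta]]$,
and equip $K$ with the symmetric form $\Res (\xi \eta \, d\theta)$.
We put
$$
   y = e^{\theta} - 1, \qquad x = 2 \sinh(\theta/2), \qquad
   t = x^2 = \frac{y^2}{1+y}, \qquad \psi_j = e^{\theta/2} y^{-j},
$$
and write $x' = \cosh(\theta/2)$ for the derivative of $x$.
The operator $2\sinh(\partial/2)$ is the central difference,
whose relation to orthogonal and symplectic Capelli elements is discussed in \cite{I4}.

We call a subspace $W \subset K$ admissible,
if $W \supset \theta^R \cO$ and $\dim W/\theta^R \cO = R$ for some $R$.
Take a basis $w_1,\ldots,w_R$ of $W/\theta^R \cO$.
For a power series $h$ in $\theta$ with coefficients in $\Sym$ and constant term $1$, we put
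$$
   \tau_W(h) = \det \bigl( \Res w_i \psi_j h \, d\theta \bigr)_{1 \leq i,j \leq R}.
$$
Changing the basis or enlarging $R$ only multiplies $\tau_W$ by a nonzero constant.
We write $\doteq$ for equality up to such a constant.
Put $\hh(y) = \sum_{k \geq 0} \hh_k y^k$.
We say that $W$ represents $\varphi \in \Sym$, if $\varphi \doteq \tau_W(\hh(y))$.

\begin{lemma}\label{lem:tau}\sl
   Assume that $W$ represents $\varphi$.
   \begin{enumerate}
   \item[(i)]
   The orthogonal complement $W^{\perp}$ represents $\iota \varphi$.
   \item[(ii)]
   Assume that $W \supset \theta^r \cO$, and let $\xi_1,\ldots,\xi_r$ be a basis of $x^{-r}W/\cO$.
   As functionals of $f \in \Sym$, we have
   $$
      (\varphi \,|\, f) \doteq
      \Res\, \xi_1(\theta_1) \cdots \xi_r(\theta_r)\, \Delta\, f(y_1,\ldots,y_r)
      \, d\theta_1 \cdots d\theta_r,
   $$
   where $y_i = y(\theta_i)$ and $\Delta = \prod_{i<j} 2\sinh((\theta_i - \theta_j)/2)$.
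   \end{enumerate}
\end{lemma}

\begin{proof}
(i)
For large $R$, we work in the $2R$-dimensional space $\theta^{-R}\cO/\theta^R\cO$,
on which the form is nondegenerate.
We have $\Res \psi_i \psi_j \, d\theta = \Res y^{-i-j} dy = 0$ for $i,j \geq 1$.
Hence the span $L$ of $\psi_1,\ldots,\psi_R$ satisfies $L^{\perp} = L$, and
$$
   \tau_W(h) \doteq h w_1 \wedge \cdots \wedge h w_R \wedge \psi_1 \wedge \cdots \wedge \psi_R
$$
after a choice of volume form.
The star operator on the $R$th exterior power sends the line of a subspace
to the line of its orthogonal complement,
and preserves the wedge pairing up to a nonzero constant.
Multiplication by $h$ is self-adjoint and has determinant $1$,
so the star operator intertwines $h$ with $h^{-1}$.
Therefore $\tau_W(h) \doteq \tau_{W^{\perp}}(h^{-1})$.
Since $\iota \hh(y) = \hh(y)^{-1}$, this proves (i).

(ii)
The Vandermonde determinant gives $\Delta = \det (x(\theta_i)^r \psi_j(\theta_i))_{1 \leq i,j \leq r}$.
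Put $f = s_{\kappa}$ in the residue, multiply by $s_{\kappa}$, and sum over $\kappa$.
By the Cauchy identity, this replaces $f(y_1,\ldots,y_r)$ by $\hh(y_1) \cdots \hh(y_r)$.
The result is $\det(\Res x^r \xi_i \psi_j \hh(y)\, d\theta) \doteq \tau_W(\hh(y))$.
\end{proof}

\subsection{}
Let $\bar{Y}$ be a primitive idempotent of type $\bar{\nu}$, with a sequence of shifts $\bar{u}$.
Let $r = 2k+1 \geq \ell(\bar{\nu})$,
and let $\nu$ be $\bar{\nu}$ with a new first column of height $r$.
We form $u$ by inserting the numbers $-k,\ldots,k$ into $\bar{u}$,
at $r$ consecutive positions and in any order.
Let $\Alt$ be the antisymmetrizer on these positions,
let $\bar{Y}$ act on the other positions, and put $Y = \zeta_{\nu} \Alt \bar{Y}$.
By the Pieri rule, $s_{\nu}$ occurs once in $\ee_r s_{\bar{\nu}}$,
and in no other product $\ee_r s_{\kappa}$.
Hence $Y$ is primitive, and $\zeta_{\nu} \Alt \zeta_{\bar{\nu}} = \zeta_{\nu} \Alt$.

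\begin{lemma}\label{lem:column}\sl
   If $W \supset \theta^r \cO$ represents $\varphi(\bar{Y},\bar{u})$,
   then $x^r \partial_{\theta} (x^{-r} W)$ represents $\varphi(Y,u)$.
\end{lemma}

\begin{proof}
We work in $U(\gl_r)$ with this particular $r$.
Since $\Lambda^r \C^r$ is one-dimensional, $Y$ acts on the tensor space as $\Alt \bar{Y}$.
The partial trace over the new positions gives the symmetrized determinant $D$ of $E$
with the shifts $-k,\ldots,k$.
This determinant is symmetric in the shifts,
and it is the Capelli determinant of $E - k$ (see Corollary~4.3 of \cite{I1}).
Thus $D$ is central, with the eigenvalue $\prod_{i=1}^r (\lambda_i + k + 1 - i)$
at the highest weight $\lambda$, and
$$
   \tr Y E(u) = D \cdot \tr \bar{Y} E(\bar{u}).
$$
By Weyl's character formula, $D$ acts on class functions as
$\Delta^{-1} \circ \partial_{\theta_1} \cdots \partial_{\theta_r} \circ \Delta$,
where $e^{\theta_1},\ldots,e^{\theta_r}$ are the eigenvalues of $g$.
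From (\ref{eq:gl_pairing}), Lemma~\ref{lem:tau} (ii), and integration by parts, we get
$$
   (\varphi(Y,u) \,|\, f) \doteq
   \Res\, \xi'_1(\theta_1) \cdots \xi'_r(\theta_r)\, \Delta\, f(y_1,\ldots,y_r)
   \, d\theta_1 \cdots d\theta_r.
$$
The operator $\partial_{\theta}$ is surjective on $\cO$ and injective on $K/\cO$.
So the derivatives $\xi'_i$ form a basis of $\partial_{\theta}(x^{-r}W)/\cO$.
The calculation in the proof of Lemma~\ref{lem:tau} (ii) now gives the lemma.
\end{proof}

For finite sets $A, B \subset \mathbb{Z}_{\geq 0}$, we put
$J = \{ -1-a \,|\, a \in A \} \cup (\mathbb{Z}_{\geq 0} \setminus B)$ and
$$
   W(A|B) = t^{|A| - |B|}\, \C[[t]] \ \oplus\ \prod_{j \in J} \C\, x t^j.
$$
This is an admissible space, written as the sum of its even and odd parts.

\begin{lemma}\label{lem:step}\sl
   Assume that $|A| - |B|$ is $0$ or $1$,
   and that $k \geq 0$ is larger than all elements of $B$.
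   For $r = 2k+1$, we have $W(A|B) \supset \theta^r \cO$ and
   $$
      \bigl( x^r \partial_{\theta}(x^{-r} W(A|B)) \bigr)^{\perp} = W(B \cup \{k\} \,|\, A).
   $$
\end{lemma}

\begin{proof}
The inclusion is clear.
Put $s = |A| - |B|$.
The operator $x^r \partial_{\theta} x^{-r}$ sends $x^i$ to $(i - r) x' x^{i-1}$,
and $x'$ is a unit of $\C[[t]]$.
Since $r$ is odd, the image of $W(A|B)$ is
$$
   x^{2s-1}\, \C[[t]] \ \oplus \prod_{j \in J \setminus \{k\}} \C\, x' t^j.
$$
The form pairs even series only with odd series.
The even series orthogonal to the first summand form $t^{1-s} \C[[t]]$.
Moreover $\Res (x t^i)(x' t^j)\, d\theta = \Res x^{2i+2j+1} dx = \delta_{i+j,-1}$.
Thus the odd part of the complement is the product of the lines $\C\, x t^i$
with $-1-i \notin J \setminus \{k\}$, as required.
\end{proof}

\subsection{}
For $f \in \Sym$, let $f^{\sharp}$ be the symmetric series in $y_1,y_2,\ldots$ given by
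$$
   f^{\sharp} = f(t_1,t_2,\ldots), \qquad t_i = y_i^2/(1+y_i).
$$
The expressions $\beta(u,f^{\sharp})$ and $(\varphi \,|\, f^{\sharp})$
involve only finitely many terms of this series.

\begin{proposition}\label{prop:key}\sl
   For any order of the blocks and of their entries, we have
   $$
      (\varphi(Y^{\pm},u_{\mu}) \,|\, f^{\sharp})
      = (\pm 1)^d (-1)^{b_1 + \cdots + b_d}\, (f \,|\, s_{\mu}).
   $$
\end{proposition}

\begin{proof}
We begin with the empty diagram, for which $\varphi = 1$ is represented by
$\cO = W(\emptyset|\emptyset)$.
For $k = b_d, a_d, b_{d-1}, a_{d-1}, \ldots, b_1, a_1$ in turn,
we add a column of height $2k+1$, and then replace $(Y,u)$ by $(Y^{\vee},-u)$,
which transposes the diagram.
The two steps $b_i$, $a_i$ put a new hook $(2a_i \,|\, 2b_i+1)$ around the diagram.
They are allowed, because $2b_i + 1 \geq 2b_{i+1} + 2$ and $2a_i + 1 \geq 2a_{i+1} + 2$.
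Choosing the positions and the orders of the insertions suitably, we arrive at $(Y^-,u_{\mu})$.
In particular, $Y^-$ is primitive.
By (\ref{eq:dual}) and Lemmas~\ref{lem:tau}--\ref{lem:step},
the function $\varphi = \varphi(Y^-,u_{\mu})$ is represented by
$$
   W = W(\{a_1,\ldots,a_d\} \,|\, \{b_1,\ldots,b_d\})
   = \C[[t]] \oplus \prod_{i \geq 1} \C\, x t^{i-1-\mu_i}.
$$

Lemma~\ref{lem:tau} (ii) and the Cauchy identity give
$\sum_{\kappa} (\varphi \,|\, s_{\kappa}^{\sharp}) s_{\kappa} \doteq \tau_W(\hh(t))$.
We compute this determinant with $R = 2l$, where $l = \ell(\mu)$.
A basis of $W/\theta^R\cO$ consists of $t^{i-1}$ and $x t^{i-1-\mu_i}$ for $1 \leq i \leq l$.
A basis of the span of $\psi_1,\ldots,\psi_R$ consists of
$$
   x t^{-j} = e^{\theta/2} \frac{(1+y)^{j-1}}{y^{2j-1}}, \qquad
   x' t^{-j} = e^{\theta/2} \frac{(1+y)^{j-1}(1 + y/2)}{y^{2j}}
   \qquad (1 \leq j \leq l).
$$
Since $\hh(t)$ is even, the determinant splits:
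$$
   \tau_W(\hh(t)) \doteq
   \det \Bigl( \Res t^{i-j} \hh(t) \frac{d\theta}{x} \Bigr) \cdot
   \det \Bigl( \Res t^{i-j-\mu_i} \hh(t) \frac{dx}{x} \Bigr).
$$
The first matrix is unitriangular, and the second determinant is
$\det(\hh_{\mu_i - i + j}) = s_{\mu}$.
This proves the formula for $Y^-$ up to a constant.
The same follows for $Y^+$ by (\ref{eq:dual}).
Indeed, $(Y^+)^{\vee}$ is the idempotent $Y^-$ attached to $\mu'$,
and $\iota$ commutes with $\sharp$, since $\pp_k^{\sharp}$ is linear in the power sums.

It remains to find the constants.
For $f$ homogeneous of degree $m$, the relation (\ref{eq:top}) gives
$(\varphi(Y^{\pm},u_{\mu}) \,|\, f^{\sharp}) = (\mathcal{V} s_{\nu^{\pm}} \,|\, f)$,
where $\mathcal{V}$ is the adjoint of $f \mapsto f(y_1^2,y_2^2,\ldots)$.
The map $\mathcal{V}$ is the algebra homomorphism which kills $\hh_k$ and $\ee_k$ for odd $k$,
and sends $\hh_{2k}$ to $\hh_k$ and $\ee_{2k}$ to $(-1)^k \ee_k$.
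From $s_{(a|b)} = \sum_{j \geq 0} (-1)^j \hh_{a+1+j} \ee_{b-j}$, we get
$$
   \mathcal{V} s_{(2a+1|2b)} = (-1)^b s_{(a|b)}, \qquad
   \mathcal{V} s_{(2a|2b+1)} = (-1)^{b+1} s_{(a|b)}.
$$
The Giambelli formula now yields
$\mathcal{V} s_{\nu^{\pm}} = (\pm 1)^d (-1)^{b_1 + \cdots + b_d} s_{\mu}$.
\end{proof}

\section{Traces over traceless tensors}\label{sec:traceless}

\subsection{}
The next lemma transfers the preceding calculation to $\g$.

\begin{lemma}\label{lem:transfer}\sl
   For a primitive idempotent $Y \in \C S_p$ of type $\nu$ and any $u$,
   the element $\tr P Y F(u)$ belongs to $Z(\g)$, and we have
   $$
      \langle \tr P Y F(u), f^G \rangle
      = H_{\nu} \dim V_{\nu} \cdot (\varphi(Y,u) \,|\, f^{\sharp}).
   $$
\end{lemma}

\begin{proof}
The first claim holds because $F$ is $G$-invariant and $PY$ commutes with $G$.
For $X_1,\ldots,X_p \in \End V$, the trace of $X_1 \otimes \cdots \otimes X_p$ against
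$\langle F(u), f^G \rangle$ is
$$
   \langle (X_1 - X_1^{\dagger} + u_1 \tr X_1) \cdots (X_p - X_p^{\dagger} + u_p \tr X_p), f^G \rangle.
$$
This is a combination of products of traces of words in the $X_a$ and $X_a^{\dagger}$,
with coefficients independent of $N$.
Up to sign, each product corresponds to a Brauer diagram.
The diagram is a permutation unless some word contains letters both with and without $\dagger$.
In that case it contains a contraction, and it vanishes on traceless tensors.
Hence $P \langle F(u), f^G \rangle P = P \beta'$ with $\beta' \in \C S_p$ independent of $N$.

To identify $\beta'$, we take $N$ large and choose two isotropic subspaces $U$, $U^*$
of dimension $p$ in duality.
We take $X_a \in \End U$, extended by zero on $U^*$ and on $(U \oplus U^*)^{\perp}$.
Then all mixed words vanish, and $X \mapsto X - X^{\dagger}$ is the differential of
the embedding $GL(U) \subset G$.
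On $GL(U)$, we have $\pp_k^G = \tr_U (g + g^{-1} - 2)^k$,
so that $f^G$ restricts to $(f^{\sharp})^{GL}$.
Therefore $\beta' = \beta(u,f^{\sharp})$.
The pairing in the lemma is thus
$\tr P Y \beta' = \dim V_{\nu} \cdot \chi_{\nu}(Y \beta(u,f^{\sharp}))$.
\end{proof}

\begin{proof}[Proof of Theorem~{\sl\ref{thm:idempotent}}]
The primitivity was shown in the proof of Proposition~\ref{prop:key}.
By that proposition, Lemma~\ref{lem:transfer}, and Proposition~\ref{prop:known} (i),
the two sides have the same pairing with every $f^G$.
Hence they are equal.
\end{proof}

\subsection{}
The choice of the two diagrams is forced:

\begin{proposition}\label{prop:only}\sl
   Let $Y \in \C S_{2m}$ be a primitive idempotent of type $\nu$.
   If $\tr PYF(u)$ is a nonzero multiple of $\T_{\mu}$ for some $u$,
   then $\nu = \nu^+$ or $\nu = \nu^-$.
\end{proposition}

\begin{proof}
Applying Lemma~\ref{lem:transfer} to all $f$ of degree $m$, we get
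$\mathcal{V} s_{\nu} \doteq s_{\mu}$.
By Littlewood's formula (Example~24 in Section~I.5 of \cite{M1}),
$\mathcal{V} s_{\nu}$ vanishes unless the $2$-core of $\nu$ is empty,
and then it is $\pm s_{\alpha} s_{\gamma}$ for the $2$-quotient $(\alpha,\gamma)$ of $\nu$.
This product contains both $s_{\alpha + \gamma}$ and $s_{\alpha \cup \gamma}$.
Hence the quotient must be $(\mu,\emptyset)$ or $(\emptyset,\mu)$.
This leaves two diagrams, and we have seen that $\nu^+$ and $\nu^-$ satisfy
$\mathcal{V} s_{\nu} \doteq s_{\mu}$.
\end{proof}

\section{A formula for every $N$}\label{sec:hooks}

We first treat hooks, using the characterization by vanishing
as in \cite{O}, \cite{MN}, and \cite{IMR}.
Then we rewrite the Giambelli determinant as a single trace.

\subsection{}\label{subsec:hook}
Let $\g = \oo_N$, and let $e_1,\ldots,e_N$ be an orthonormal basis,
so that $F_{ij} = E_{ij} - E_{ji}$.
For $v,w \in \mathbb{R}^N$, we put
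$$
   \Xi = \Xi(v,w) = \sum_{i,j} v_i w_j F_{ij}, \qquad
   \Gamma = (v,v)(w,w) - (v,w)^2.
$$
In $\Lambda(V) \otimes U(\g)$, we consider $\Omega = \sum_{i<j} e_i e_j F_{ij}$
and $\Omega^{(k)} = \Omega^k/k!$.
The coefficients of $\Omega^{(k)}$ are the Pfaffians of size $2k$.
We put
$$
   \Theta_a(v,w) = \Xi \prod_{j=1}^a (\Xi^2 + j^2 \Gamma), \qquad
   \Pi_b(v,w) = \bigl( v\, w\, \Omega^{(b)},\, \Omega^{(b+1)} \bigr).
$$
Here the form is extended to $\Lambda(V)$ so that the monomials
$e_{i_1} \cdots e_{i_k}$ with $i_1 < \cdots < i_k$ are orthonormal,
and the factors in $U(\g)$ are multiplied in the order written.
Let $\EE$ be the mean over vectors with independent standard Gaussian coordinates.

\begin{proposition}\label{prop:hook}\sl
   For $a \geq 0$ and $0 \leq b < n$, we have
   $$
      \T_{(a|b)} = \gamma_{ab}\, \EE\bigl[ \Theta_a(v,w) \Pi_b(v,w) \bigr], \qquad
      \gamma_{ab} = \frac{(-1)^{a+b+1}}{2\,(2a+1)!\,(a+b+1)}.
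   $$
\end{proposition}

\begin{proof}
The mean is $G$-invariant and has degree at most $2(a+b+1)$.
We check the conditions of Proposition~\ref{prop:known} (ii).

If $|\lambda| \leq a+b$, then $\lambda_1 \leq a$ or $\ell(\lambda) \leq b$.
For linearly independent $v$ and $w$, the element $\Xi/\sqrt{\Gamma}$ is conjugate to $F_{12}$.
It acts semisimply on $V_{\lambda}$, with eigenvalues $j\sqrt{-1}$ for integers $|j| \leq \lambda_1$.
Thus $\Theta_a$ annihilates $V_{\lambda}$ in the first case.
In the second case, $V_{\lambda}$ occurs in the polynomial algebra in variables $x_{ik}$
with $1 \leq i \leq N$ and $1 \leq k \leq b$.
There $\Omega$ acts as $\sum_{k=1}^b \eta_k \eta^*_k$,
where $\eta_k = \sum_i e_i x_{ik}$ and $\eta^*_k = \sum_i e_i \,\partial/\partial x_{ik}$.
These $2b$ elements anticommute and have square zero, because $\sum_i e_i e_i = 0$.
Hence $\Omega^{(b+1)}$ acts as zero.

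To compute the symbol, we treat the $F_{ij}$ with $i<j$ as commuting variables,
and write $\partial_{ij}$ for the derivatives.
We evaluate symmetric functions at $z_k = x_k^2$.
We have $\EE\, e^{s\Xi} = \det(1 + s^2F^2)^{-1/2} = \prod_k (1 + s^2 z_k)^{-1}$, so that
$$
   \EE\, \Xi^{2a+2} = (-1)^{a+1} (2a+2)!\, \hh_{a+1}.
$$
We also have $(\Omega^{(b+1)},\Omega^{(b+1)}) = (-1)^{b+1} \ee_{b+1}$.
Put $M_{ij} = v_i w_j - v_j w_i$.
Differentiating these two relations, we get
\begin{align*}
   \EE [ M_{ij}\, \Xi^{2a+1} ] &= (-1)^{a+1} (2a+1)!\, \partial_{ij} \hh_{a+1}, \\
   \Pi_b &= \tfrac{1}{2} (-1)^{b+1} \sum_{i<j} M_{ij}\, \partial_{ij} \ee_{b+1}.
\end{align*}
On the Cartan subspace with coordinates $F_{2k-1,2k}$, we have $z_k = -F_{2k-1,2k}^2$,
and the gradient of an invariant is tangent to this subspace.
Hence the symbol of the mean is
$$
   \tfrac{1}{2} (-1)^{a+b} (2a+1)! \cdot (-4)
   \sum_k z_k \frac{\partial \hh_{a+1}}{\partial z_k} \frac{\partial \ee_{b+1}}{\partial z_k}.
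$$
The last sum equals $(a+b+1) s_{(a|b)}$.
To see this, apply $(p+q)^{-1}(p\partial_p + q\partial_q)$ to the standard identity
$$
   \prod_k \frac{1 + q z_k}{1 - p z_k} = 1 + (p+q) \sum_{a,b \geq 0} s_{(a|b)}\, p^a q^b.
$$
The left hand side is multiplied by $\sum_k z_k (1 - pz_k)^{-1}(1 + qz_k)^{-1}$,
and so becomes the generating function of these sums.
\end{proof}

\subsection{}\label{subsec:B}
Take $2d$ independent Gaussian vectors $v_i$, $w_i$.
Propositions~\ref{prop:known} (iii) and \ref{prop:hook} give
\begin{multline}\label{eq:nested}
   \T_{\mu} = \sum_{\sigma \in S_d} \sgn(\sigma)
   \gamma_{a_1 b_{\sigma(1)}} \cdots \gamma_{a_d b_{\sigma(d)}} \\
   \times \EE \bigl[ \Theta_{a_1}(v_1,w_1) \cdots \Theta_{a_d}(v_d,w_d)\,
   \Pi_{b_{\sigma(d)}}(v_d,w_d) \cdots \Pi_{b_{\sigma(1)}}(v_1,w_1) \bigr].
\end{multline}
Indeed, the mean over the innermost pair is central and can be taken out,
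and we repeat this $d$ times.

The matrix coefficients of $F + j$ are $F^{j}(v,w) = \Xi(v,w) + j\,(v,w)$.
In terms of them,
\begin{align}
   \Theta_a(v,w) &= F^0(v,w) \prod_{j=1}^a
   \bigl( F^j(v,w) F^{-j}(v,w) - F^j(v,v) F^{-j}(w,w) \bigr), \label{eq:Theta} \\
   \Omega &= \frac{1}{2} \sum_{i,k} e_i e_k F^j(e_i,e_k) \quad \text{for any $j$}. \label{eq:Omega}
\end{align}
We substitute these into (\ref{eq:nested}).
For the successive factors $\Omega$, we take as $j$ the successive entries of $[b_1] \cdots [b_d]$,
regardless of $\sigma$.
We then expand the form on $\Lambda(V)$ as a determinant,
and the mean as a sum over pairings by Wick's formula.
Each resulting term is a complete contraction of the $4m$ indices of $F(u_{\mu})$,
with a rational coefficient independent of $N$.
Such a contraction is the trace against a Brauer diagram.
We define $B_{\mu}$ to be the linear combination of diagrams obtained in this way.

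\begin{proof}[Proof of Theorem~{\sl\ref{thm:allN}}]
For $\oo_N$, the formula is (\ref{eq:nested}).
It also holds with $-u_{\mu}$ in place of $u_{\mu}$,
because (\ref{eq:Theta}) and (\ref{eq:Omega}) remain true when $j$ is replaced by $-j$.

For $\spp_N$, put $u = u_{\mu}$ and $D = \tr B_{\mu'} F(u) \in Z(\g)$.
This $u$ is the sequence attached to $\mu'$ in the orthogonal case.
For either type, let $U(\g)$ act on $r$ further tensor factors, indexed by $b$.
Then $F_a$ acts as $\varepsilon \sum_b (s_{ab} - \bar{s}_{ab})$.
Close the first $2m$ strands of
$$
   B_{\mu'} \prod_{a=1}^{2m} \Bigl( \sum_b (s_{ab} - \bar{s}_{ab}) - u_a \Bigr).
$$
We get a combination $D_r(\omega)$ of diagrams on $r$ strands,
with coefficients polynomial in $\omega$.
As $2m$ is even, $D_r(-N)$ gives the action of $D$ on $V^{\otimes r}$.
For large $N'$, the element $D_r(N')$ gives the action of
$\T_{\mu'} \in Z(\oo_{N'})$ on $(\C^{N'})^{\otimes r}$, which is zero for $r < m$.
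The Brauer algebra acts faithfully for large $N'$, so $D_r(\omega) = 0$ for $r < m$.
Thus $D$ annihilates $V_{\lambda}$ for $|\lambda| < m$.

In the orthogonal case, each diagram contributes to the symbol
a signed product of traces $\tr F^k$, one for each loop.
By Section~\ref{subsec:Brauer}, its symplectic contribution is the same product
of the supertraces $-\tr F^k$.
Since the orthogonal symbol is $s_{\mu'}$ for all large $N'$,
the symbol of $D$ is $\iota s_{\mu'} = (-1)^m s_{\mu}$.
Proposition~\ref{prop:known} (ii) completes the proof.
\end{proof}

\section{Higher Capelli identities on the tensor algebra}\label{sec:Capelli}

\subsection{}
Put $\mathbb{W} = V \otimes \C^{n'}$, with the basis $w_{ik}$ and the dual basis $w^*_{ik}$.
Itoh's extension of the tensor algebra is
$\bar{T}(\mathbb{W}) = \bigoplus_p \mathbb{W}^{\otimes p} \otimes_{\C S_p} \C S_{\infty}$.
Let $Z_{ik}$ be the left multiplication by $w_{ik}$,
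and let $Z^*_{ik}$ be the derivation by $w^*_{ik}$ (Section~2 of \cite{I1}).
We need only the following relations with the natural action $\pi$ of $\gl(V)$
(Section~9.2 of \cite{I1}):
$$
   \pi(E_{ij}) = \sum_{k=1}^{n'} Z_{ik} Z^*_{jk}, \qquad
   [\pi(E_{ij}), Z_{lk}] = \delta_{jl} Z_{ik}.
$$
We define the normal ordering $\cN$ on $(\End V)^{\otimes p}$ linearly by
$$
   \cN(E_{i_1 j_1} \otimes \cdots \otimes E_{i_p j_p})
   = \sum_{k_1,\ldots,k_p} Z_{i_p k_p} \cdots Z_{i_1 k_1} Z^*_{j_1 k_1} \cdots Z^*_{j_p k_p}.
$$
Moving $\pi(X)$ past the multiplications, we get
\begin{multline}\label{eq:Wick}
   \pi(X)\, \cN(X_1 \otimes \cdots \otimes X_p)
   = \cN(X \otimes X_1 \otimes \cdots \otimes X_p) \\
   + \sum_{a=1}^p \cN(X_1 \otimes \cdots \otimes XX_a \otimes \cdots \otimes X_p).
\end{multline}
The operator which applies $X_1,\ldots,X_p$ to distinct factors of a tensor,
summed over all choices, satisfies the same recursion.
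Hence it equals $\cN(X_1 \otimes \cdots \otimes X_p)$.
In particular, $\cN$ is symmetric, and for $g \in GL(V)$ we have
\begin{equation}\label{eq:group}
   \pi(g) = \sum_{p \geq 0} \frac{1}{p!}\, \cN((g-1)^{\otimes p}).
\end{equation}

\subsection{}
The form identifies $\End V$ with $V \otimes V$, and $\g$ with the alternating tensors
(for $\oo_N$) or the symmetric tensors (for $\spp_N$).
For $\lambda \vdash m$, let $C_{\lambda} \in \Sym$ be the zonal polynomial,
normalized by $\sum_{\lambda \vdash m} C_{\lambda} = \pp_1^m$.
We put
$$
   (\tilde{\lambda}, \tilde{C}_{\lambda}) =
   \begin{cases}
   ((2\lambda)', \ (-1)^m \iota C_{\lambda}), & \g = \oo_N, \\
   (2\lambda, \ C_{\lambda}), & \g = \spp_N.
   \end{cases}
$$
The space $S^m(\g) \subset \g^{\otimes m} \subset V^{\otimes 2m}$ of symmetric tensors is
the multiplicity-free sum of the $GL(V)$-modules of types $\tilde{\lambda}$.
Its traceless part is therefore $\cH = \bigoplus_{\lambda \vdash m} \cH_{\lambda}$
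with $\cH_{\lambda} \simeq V_{\tilde{\lambda}}$.
For example, $\cH_{(m)}$ is spanned by the Pfaffians or the hafnians of size $2m$.
We map $\g^{\otimes m}$ to $U(\g)$ by multiplication.
Let $\Phi^{\lambda}_i$ and $\Psi^{\lambda}_i$ be dual bases of $\cH_{\lambda}$
for the form $(\cdot,\cdot)$ on $(\End V)^{\otimes m}$ induced by $\tr XX'$.

\begin{theorem}\label{thm:bilinear}\sl
   Let $\mu \vdash m$ and $\ell(\mu) \leq n$.
   For $\g = \spp_N$, and for $\g = \oo_N$ with $m \leq n$, we have
   \begin{align*}
      \T_{\mu} &= \frac{c_{\mu}}{m!^2} \sum_{\lambda}
      \frac{(\tilde{C}_{\lambda} \,|\, s_{\mu})}{\dim \cH_{\lambda}}
      \sum_i \Phi^{\lambda}_i \Psi^{\lambda}_i, \\
      \pi(\T_{\mu}) &= \frac{c_{\mu}}{m!^2} \sum_{\lambda}
      \frac{(\tilde{C}_{\lambda} \,|\, s_{\mu})}{\dim \cH_{\lambda}}
      \sum_i \cN(\Phi^{\lambda}_i)\, \cN(\Psi^{\lambda}_i).
   \end{align*}
   Here $\lambda$ runs over the partitions of $m$ with $\cH_{\lambda} \ne 0$.
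   For $\g = \oo_N$ with $m > n$, the element $\T_{\mu}$ is not a sum of products
   $\Phi\Psi$ with $\Phi, \Psi \in \cH$.
\end{theorem}

\begin{proof}
The correction terms in (\ref{eq:Wick}) are contractions.
Hence $\pi(\Phi) = \cN(\Phi)$ for $\Phi \in \cH$,
and the second formula follows from the first.

Let $\Phi \in \cH_{\lambda}$ and $\Psi \in \cH$.
To obtain $\langle \Phi\Psi, f^G \rangle$, we take the part of bidegree $(m,m)$ of
$f^G(e^X e^{X'})$ in $X,X' \in \g$, evaluate its polarization at $\Phi \otimes \Psi$,
and multiply by $m!^2$.
This part is a combination of products of traces of words in $X$ and $X'$.
Since $\Phi$ and $\Psi$ are traceless, a word containing $X^2$ or $X'^2$ contributes zero.
Modulo such words, $g = e^X e^{X'}$ satisfies
$$
   g + g^{-1} - 2 \equiv XX' + X'X, \qquad \pp_k^G(g) \equiv \tr (XX')^k.
$$
Hence $\langle \Phi\Psi, \pp_{\rho}^G \rangle$ vanishes unless $|\rho| = m$.
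In that case it is $m!^2 (\sigma\Phi, \Psi)$,
where $\sigma \in S_m$ has cycle type $\rho$ and permutes the first components
of the $m$ factors $V \otimes V$.

Let $S_{2m}$ act on $V^{\otimes 2m}$, twisted by the sign in the orthogonal case.
Then $S^m(\g)$ is the space of invariants of the hyperoctahedral subgroup,
$\Phi$ lies in the isotypic component of $S^{2\lambda}$, and $\sigma$ has coset type $\rho$.
Therefore $(\sigma\Phi,\Psi) = \omega^{\lambda}_{\rho} (\Phi,\Psi)$,
with an extra factor $\sgn(\sigma)$ in the orthogonal case.
Here $\omega^{\lambda}$ is the zonal spherical function, which satisfies
$\pp_{\rho} = \sum_{\lambda} \omega^{\lambda}_{\rho} C_{\lambda}$ (Section~VII.2 of \cite{M1}).
Write the component of degree $m$ of $f \in \Sym$ as $\sum_{\lambda} f_{\lambda} \tilde{C}_{\lambda}$.
For $\cH_{\lambda} \ne 0$, put
$K_{\lambda} = (\dim \cH_{\lambda})^{-1} \sum_i \Phi^{\lambda}_i \Psi^{\lambda}_i \in Z(\g)$.
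The calculation above and Proposition~\ref{prop:known} (i) give
$$
   \langle K_{\lambda}, f^G \rangle = m!^2 f_{\lambda}, \qquad
   \langle \T_{\mu}, f^G \rangle
   = c_{\mu} \sum_{\lambda \vdash m} (\tilde{C}_{\lambda} \,|\, s_{\mu}) f_{\lambda}.
$$
By Schur's lemma, the $K_{\lambda}$ span the invariants among the sums of products $\Phi\Psi$.
The numbers $f_{\lambda}$ can be chosen arbitrarily.
Thus $\T_{\mu}$ is such a sum if and only if $(\tilde{C}_{\lambda} \,|\, s_{\mu}) = 0$
whenever $\cH_{\lambda} = 0$, and the coefficients are then as stated.

For $\spp_N$, the relation $(C_{\lambda} \,|\, s_{\mu}) \ne 0$ implies that $\lambda$ dominates $\mu$.
Then $\ell(\lambda) \leq \ell(\mu) \leq n$, so that $\cH_{\lambda} \ne 0$.
For $\oo_N$, we have $\cH_{\lambda} \ne 0$ if and only if $\lambda_1 + \lambda_2 \leq n$.
This holds for all $\lambda$ when $m \leq n$, and fails for $\lambda = (m)$ when $m > n$.
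Finally, $C_{(m)}$ is a nonzero multiple of the component of degree $m$ of
$\prod_i (1 - y_i)^{-1/2}$.
The coefficient of $s_{\mu'}$ in this series is
$H_{\mu}^{-1} \prod_{(i,j) \in \mu'} (\frac12 + j - i) \ne 0$.
This proves the last claim.
\end{proof}

\begin{remark}
For $\mu = (1^m)$ in the orthogonal case and for $\mu = (m)$ in the symplectic case,
only $\lambda = (m)$ contributes.
On the polynomial algebra, which is a quotient of $\bar{T}(\mathbb{W})$,
we then recover the Capelli identities of Molev and Nazarov (Theorems~4.1 and 5.1 of \cite{MN}).
\end{remark}

\subsection{}
The remaining orthogonal cases are covered by an identity of another shape.
We keep the notation of Section~\ref{subsec:hook},
and regard $M = (v_i w_j - v_j w_i)$ as an element of $\End V$.
We introduce the normally ordered operators
\begin{align*}
   \widehat{\Theta}_a &= \sum_{\substack{p,q \geq 0 \\ p+q \leq a}}
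   \frac{(2a+1)!}{(2p+1)!\, q!\, 2^q} \binom{p}{a-p-q}
   \Bigl( -\frac{\Gamma}{4} \Bigr)^{a-p-q}
   \cN\bigl( M^{\otimes (2p+1)} \otimes (M^2)^{\otimes q} \bigr), \\
   \widehat{\Omega}_k &= \frac{1}{k!} \sum_{i_1,j_1,\ldots,i_k,j_k}
   e_{i_1} e_{j_1} \cdots e_{i_k} e_{j_k}\,
   \cN(E_{i_1 j_1} \otimes \cdots \otimes E_{i_k j_k}).
\end{align*}

\begin{theorem}\label{thm:Capelli_o}\sl
   For $\g = \oo_N$ and every $\mu = (a_1,\ldots,a_d \,|\, b_1,\ldots,b_d)$
   with $\ell(\mu) \leq n$, we have
   $$
      \pi(\T_{\mu}) = \det \Bigl( \gamma_{a_i b_j}\,
      \EE \bigl[ \widehat{\Theta}_{a_i} \cdot
      ( v\, w\, \widehat{\Omega}_{b_j},\, \widehat{\Omega}_{b_j+1} ) \bigr]
      \Bigr)_{1 \leq i,j \leq d}.
   $$
   The entries of this matrix commute with each other.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:known} (iii) and \ref{prop:hook},
we only need $\pi(\Omega^{(k)}) = \widehat{\Omega}_k$ and $\pi(\Theta_a) = \widehat{\Theta}_a$.
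We have $\Omega = \sum_{i,j} e_i e_j E_{ij}$.
When we expand its powers by (\ref{eq:Wick}), every correction term contains some $e_i$ twice.
This gives the first relation.

For the second one, we may assume that $\Gamma \ne 0$.
The matrix $H = M/\sqrt{-\Gamma}$ satisfies $H^3 = H$.
Hence $e^{\theta H} - 1 = H \sinh\theta + H^2 t/2$,
where $t = 2\cosh\theta - 2$ as before.
We insert this into (\ref{eq:group}) and take the odd part in $\theta$.
Since $\sinh^2\theta = t + t^2/4$, we get
$$
   \frac{\sinh (\theta\, \pi(H))}{\sinh\theta}
   = \sum_{p,q \geq 0} \frac{(t + t^2/4)^p (t/2)^q}{(2p+1)!\, q!}\,
   \cN\bigl( H^{\otimes (2p+1)} \otimes (H^2)^{\otimes q} \bigr).
$$
The Chebyshev expansion $\sinh k\theta/\sinh\theta = \sum_a \binom{k+a}{2a+1} t^a$ shows that
the coefficient of $t^a$ on the left is
$$
   \frac{1}{(2a+1)!}\, \pi(H) \prod_{j=1}^a (\pi(H)^2 - j^2)
   = \frac{\pi(\Theta_a)}{(2a+1)!\, (\sqrt{-\Gamma})^{2a+1}}.
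$$
Comparing this with the coefficient of $t^a$ on the right, we obtain
$\pi(\Theta_a) = \widehat{\Theta}_a$.
\end{proof}

\end{document}
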